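\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tvu}{\widetilde{\vu}}
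\newcommand{\tih}{\widetilde{h}}
\newcommand{\tip}{\widetilde{p}}
\newcommand{\tiU}{\widetilde{U}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\D x}
\newcommand{\dt}{\,\D t}

\begin{document}

\title{Uniqueness and stability of planar rarefaction waves for the multidimensional relativistic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Euler system of special relativity in any space dimension, for the ideal gas and for barotropic fluids. We prove that a planar Riemann solution without shocks and without tangential slip is the only entropy solution of locally finite energy with its initial data. The waves may have any strength, and a contact discontinuity or a vacuum may be present. The same method gives weak--strong uniqueness under a one--sided Lipschitz condition, including flows with a physical vacuum boundary.
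\end{abstract}

{\bf Keywords:} relativistic Euler system, rarefaction wave, contact discontinuity, vacuum, relative energy, uniqueness.

\section{Introduction}
\label{I}

Chen and Li \cite{ChLi1}, \cite{ChLi2} established uniqueness and stability of Riemann solutions of large amplitude for the relativistic Euler system in one space dimension. Here we ask what happens when the same Riemann data are placed in a higher dimensional space and the competing solutions have no symmetry. We show that uniqueness persists whenever the one--dimensional solution is free of shocks and of slip. The competitors need not be bounded, they may contain vacuum, and their speed may approach the speed of light.

\subsection{Relativistic Euler system}

Let $d \geq 1$, $x^0 = t$, and let $g = {\rm diag}(-1,1,\dots,1)$ be the Minkowski metric on $\RR^{1+d}$, with the product $\langle \cdot, \cdot \rangle$. Indices are moved by $g$, $\Div \vX = \partial_\mu X^\mu$ is the space--time divergence, and $|\cdot|$ is the Euclidean norm. A vector $\vX$ is called \emph{causal} if $X^0 \geq |(X^1, \dots, X^d)|$, and \emph{timelike} if this inequality is strict. Thus both notions include future orientation.

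A state $U$ of a perfect fluid is described by the energy density $e$, the pressure $p$, a density $n$, and the timelike velocity $\vu$, $\langle \vu, \vu \rangle = -1$. We set
\[
\TT = (e+p)\, \vu \otimes \vu + p\, g, \qquad \vN = n \vu, \qquad h = \frac{e+p}{n},
\]
and we consider two models.

For the \emph{ideal gas}, $n$ is the baryon density, $s$ is the specific entropy, and
\begin{equation} \label{I1}
e = n + \frac{p}{\gamma - 1}, \qquad s = \log \frac{p}{n^\gamma}, \qquad 1 < \gamma < 2.
\end{equation}
The field equations and the entropy condition read
\begin{equation} \label{I2}
\Div \TT = 0, \qquad \Div \vN = 0, \qquad \Div \big( Z(s) \vN \big) \geq 0
\end{equation}
for any bounded $Z \in C^1(\RR)$ with $Z' \geq 0$. This is the relativistic form of the renormalized entropy inequality used by Feireisl, Kreml, and Vasseur \cite{FKV}.

For a \emph{barotropic fluid}, $p = p(e)$, and
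\begin{equation} \label{I3}
\Div \TT = 0, \qquad \Div \vN \geq 0, \qquad n(e) = \exp \int_1^e \frac{\D z}{z + p(z)}.
\end{equation}
Now $\vN$ is the entropy current, and only one entropy inequality is imposed. The basic example is the law $p = c^2 e$ of Smoller and Temple \cite{ST}. To treat both models together, we put $s \equiv 0$ in the barotropic case.

\subsection{Planar Riemann solutions}

The Riemann data are
\begin{equation} \label{I4}
U(0,x) = U_L \ \mbox{for}\ x_1 < 0, \qquad U(0,x) = U_R \ \mbox{for}\ x_1 > 0.
\end{equation}
The standard solution, which depends only on $x_1/t$, was described by Mart\'{\i} and M\"uller \cite{MM} and, for non--zero tangential velocities, by Pons, Mart\'{\i}, and M\"uller \cite{PMM}. We are interested in solutions made of rarefaction waves, constant states, a contact discontinuity across which only the density jumps, and vacuum.

\subsection{Uniqueness in several space dimensions}

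In Newtonian gas dynamics, planar shocks lead to infinitely many entropy solutions if $d \geq 2$, see Chiodaroli, De Lellis, and Kreml \cite{CDK} and Klingenberg et al.\ \cite{KKMM}. Planar rarefaction waves are unique, as shown by Chen and Chen \cite{ChCh}, Feireisl and Kreml \cite{FK}, and in \cite{FKV}. Contact discontinuities were treated by Chen and Frid \cite{ChFr} for $d = 1$, and by Kang, Vasseur, and Wang \cite{KVW} for $d = 3$ in a class of zero dissipation limits. For the relativistic system with $d \geq 2$, Hu and Zhang \cite{HZ} construct interacting rarefaction waves, but we know of no earlier uniqueness theorem for centered rarefaction waves among entropy solutions.

The Newtonian proofs use the relative entropy of Dafermos \cite{Daf} and DiPerna \cite{DiP}. Its production in a centered wave has the non--integrable size $1/t$, but it has a favorable sign. \emph{This sign is lost in relativity.} A transverse perturbation of the velocity produces relative entropy, however weak the wave is, see Remark \ref{Rsign}. We therefore work with a different distance. The proof has three parts.

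\begin{itemize}
\item The equation $\Div \TT = 0$ is tested with the vector $h \vu$ of the reference flow, instead of with the entropy variable. The resulting current is causal, and its production is non--positive if the symmetric space--time gradient of $h \vu$ is non--negative.
\item In a rarefaction wave, this gradient is non--negative and of rank one, for any tangential velocity.
\item At a contact discontinuity, the matter of the competing solution is split into two classes according to its entropy. Each class is tested with its own continuous multiplier.
\end{itemize}

The vector $h\vu$ is classical, see Lichnerowicz \cite{Lic}, and it is the good variable in the physical vacuum theory of Disconzi, Ifrim, and Tataru \cite{DIT}. A current closely related to ours, built from a modulated stress--energy tensor, was used by Salvi \cite{Sal} in the semiclassical limit from the Klein--Gordon equation to smooth flows. Different constant weights on the two sides of a contact appear in one dimension in \cite{ChFr} and in Serre and Vasseur \cite{SV}.

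Section \ref{M} contains the hypotheses and the statements. In Section \ref{e}, we collect estimates that hold for every entropy solution. Section \ref{r} introduces the relative energy current and proves the weak--strong uniqueness theorem. The Riemann problem is treated in Section \ref{P}.

\section{Hypotheses and main results}
\label{M}

\subsection{Constitutive relations}

In the barotropic case, we suppose
\begin{equation} \label{M1}
\begin{gathered}
p \in C[0,\infty) \cap C^\infty(0,\infty), \qquad p(0) = 0, \\
0 < p'(e) \leq c_0^2 < 1, \qquad 0 \leq (e+p)\, p''(e) \leq C p'(e) \quad \mbox{for}\ e > 0.
\end{gathered}
\end{equation}
We write $c^2 = p'(e)$. Every isentrope of the ideal gas satisfies \eqref{M1}, because along it
\[
\frac{\D n}{n} = \frac{\D e}{e+p}, \qquad c^2 = (\gamma - 1) \Big( 1 - \frac1h \Big), \qquad (e+p)\, p''(e) = (\gamma - 1) \frac{c^2}{h}, \qquad h > 1.
\]

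We use the variables
\begin{equation} \label{M2}
\vr = \frac{n}{h}, \quad \vV = h \vu, \qquad \mbox{so that} \qquad \TT = \vr \vV \otimes \vV + p\, g, \quad \vN = \vr \vV.
\end{equation}
A state either has $n, p > 0$, or it is the \emph{vacuum}. In the vacuum, $\vr = n = e = p = 0$, the values of $\vu$ and $\vV$ are irrelevant, and any inequality $s \geq \sigma$ is regarded as true.

Fix an isentrope $s = \sigma$, with $\sigma = 0$ in the barotropic case. Along it,
\begin{equation} \label{M3}
\D \log h = \frac{c^2\, \D e}{e+p}, \qquad \D \log \vr = \frac{(1 - c^2)\, \D e}{e+p}, \qquad \D p = \vr h\, \D h.
\end{equation}
Since $0 < p < e$ and $c$ is non--decreasing, $\vr$ increases with $e$ from $0$ to $\infty$, and $h$ increases from a limit $h_0 \geq 0$ to $\infty$. For the ideal gas, $h_0 = 1$. We may thus write
\[
p = \pi(\vr), \qquad \frac{e - p}{2} = \Pi(\vr) \qquad \mbox{on the isentrope},
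\]
and \eqref{M3} gives
\begin{equation} \label{M4}
\pi' = \frac{h^2 c^2}{1 - c^2}, \qquad \Pi' = \frac{h^2}{2}, \qquad \Pi'' = \frac{\pi'}{\vr}, \qquad
0 < \frac{\pi''}{\Pi''} = \frac{1}{1-c^2} \left( 2 c^2 + \frac{(e+p)\, p''}{c^2 (1 - c^2)} \right) \leq C.
\end{equation}
As $e \to 0$, either $c \to 0$ or, by \eqref{M3}, $h \to 0$. Hence $\pi, \Pi \in C^1[0,\infty)$ are strictly convex, and
\[
\pi(0) = \pi'(0) = \Pi(0) = 0, \qquad \Pi'(0) = \frac{h_0^2}{2}, \qquad \pi(\vr) = \vr \Pi'(\vr) - \Pi(\vr).
\]

For the ideal gas, $n = \vr h$ and $p = \frac{\gamma - 1}{\gamma} \vr h (h-1)$. At fixed $\vr$, the quantities $n$, $p$, and $s$ therefore increase strictly with $h$. Since $e - p = n + \frac{2 - \gamma}{\gamma - 1} p$, we get
\begin{equation} \label{M5}
0 \leq p - \pi(\vr) \leq C \left( \frac{e - p}{2} - \Pi(\vr) \right) \quad \mbox{for any state with}\ s \geq \sigma.
\end{equation}
The first inequality is strict if $\vr > 0$ and $s > \sigma$. In the barotropic case, \eqref{M5} is trivial.

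\subsection{Shock--free Riemann data}
\label{RD}

Let $j \in \{L,R\}$, suppose that $U_j$ is not the vacuum, and write
\[
\vV_j = (H_j \cosh y_j, H_j \sinh y_j, \ell_j), \qquad H_j > 0, \quad \ell_j \in \RR^{d-1}.
\]
Let $h_j(p)$ be the value of $h$ at the pressure $p$ on the isentrope $s = s_j$, with $h_j(0) = h_0$. Along this isentrope, for $0 < p \leq p_j$, define
\begin{equation} \label{M6}
H = \sqrt{h^2 + |\ell_j|^2}, \qquad \sinh \alpha = \frac{\sqrt{\pi'(\vr)}}{H}, \qquad f_j(p) = \int_p^{p_j} \frac{\coth \alpha}{\vr H^2} \, \D p.
\end{equation}
Put $y_-(p) = y_L + f_L(p)$ and $y_+(p) = y_R - f_R(p)$. The left rarefaction wave (sign $-$, $j = L$) and the right one (sign $+$, $j = R$) carry the entropy $s_j$, the pressure $p$, and the vector
\begin{equation} \label{M7}
h\vu = (H \cosh y_\pm, H \sinh y_\pm, \ell_j) \quad \mbox{on the hyperplane} \quad x_1 = t \tanh \eta, \quad \eta = y_\pm \pm \alpha.
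\end{equation}
We consider three types of data, each with its standard solution $\tiU$.

\begin{itemize}
\item[{\bf (I)}] Neither state is the vacuum, and there is $p_m \in (0, \min\{p_L, p_R\}]$ such that
\[
y_-(p_m) = y_+(p_m), \qquad \frac{\ell_L}{h_L(p_m)} = \frac{\ell_R}{h_R(p_m)}.
\]
The two waves, either of which may be trivial, lower the pressure to $p_m$. Between them lie two constant states with the same pressure and velocity. They meet at the contact $\eta = y_\pm(p_m)$, where the density jumps if $s_L \neq s_R$.

\item[{\bf (II)}] Neither state is the vacuum, $y_-(0+) \leq y_+(0+)$, and $\ell_L = \ell_R$. Both waves reach the pressure $p_m = 0$, and there is vacuum between them.

\item[{\bf (III)}] Exactly one state is the vacuum. A single wave connects the other state to it.
\end{itemize}

If the tangential velocities vanish, these are all the non--trivial data whose standard solution has no shock. The conditions on $\ell_L$ and $\ell_R$ exclude slip.

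\subsection{Entropy solutions}

Let $0 < T \leq \infty$. Let the current $\vX$ and the function $f$ be locally integrable on $[0,T) \times \RR^d$, and let an initial density $X^0(0,\cdot) \in L^1_{\rm loc}(\RR^d)$ be given. We write $\Div \vX \leq f$ if
\begin{equation} \label{M8}
\int_0^T \!\! \int_{\RR^d} \big( X^\mu \partial_\mu \varphi + f \varphi \big) \dx \dt + \int_{\RR^d} X^0(0,\cdot) \varphi(0,\cdot) \dx \geq 0
\end{equation}
for every Lipschitz $\varphi \geq 0$ with compact support in $[0,T) \times \RR^d$. The relations $\Div \vX \geq 0$ and $\Div \vX = 0$ are defined accordingly.

\begin{Definition} \label{Def}
Let $U(0,\cdot)$ be a measurable initial state with $\TT^{00}(0,\cdot) \in L^1_{\rm loc}(\RR^d)$. A measurable state $U(t,x)$ is an \emph{entropy solution} with these data if $\TT^{00} \in L^\infty_{\rm loc}([0,T); L^1_{\rm loc}(\RR^d))$ and \eqref{I2}, respectively \eqref{I3}, holds in the sense of \eqref{M8}.
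\end{Definition}

All the integrals make sense. Indeed $p \leq e$, $\vr \leq C(1 + e)$, and $2 N^0 \leq \vr + \vr (V^0)^2$, whence
\begin{equation} \label{M9}
|\TT^{\mu\nu}| \leq \TT^{00}, \qquad (\TT^{\mu 0})_\mu \ \mbox{is causal}, \qquad |\vN| \leq C (1 + \TT^{00}).
\end{equation}

\subsection{Main results}

\begin{Theorem}[\bf Uniqueness and stability of planar waves] \label{T1}
Let the fluid be the ideal gas \eqref{I1}, or a barotropic fluid satisfying \eqref{M1}. Let the Riemann data \eqref{I4} be of type {\rm (I)}, {\rm (II)}, or {\rm (III)}. Then the standard solution $\tiU$ is the only entropy solution with these data in $(0,T) \times \RR^d$.

For data of type {\rm (I)}, let $U$ be any entropy solution whose initial state satisfies $s \geq \min\{ s_L, s_R \}$ and agrees with \eqref{I4} outside a measurable set $E$. Then
\begin{equation} \label{M10}
\int_{\RR^d} \min \left\{ 1, |p - \tip|^2 + |\vu - \tvu|^2 \right\} (\tau, \cdot) \dx \leq C \int_E \big( 1 + \TT^{00}(0,\cdot) \big) \dx
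\end{equation}
for a.a.\ $\tau \in (0,T)$, where $C$ depends only on $d$, $U_L$, $U_R$, and the equation of state.
\end{Theorem}

The theorem says nothing about data that generate a shock or a vortex sheet. For the ideal gas with $s_L \neq s_R$, the proof uses non--concave functions $Z$ in \eqref{I2}. If $s_L = s_R$, the entropy inequality enters only through the minimum entropy principle.

Our second result concerns flows without symmetry. Fix an isentrope $s = \sigma$. To a timelike vector $\vW$ we associate $\tih = \sqrt{- \langle \vW, \vW \rangle}$ and
\begin{equation} \label{M11}
m = \frac12 \big( h_0^2 - \tih^2 \big)^+, \qquad r \geq 0 \ \mbox{determined by}\ \Pi'(r) = \frac{\tih^2}{2} + m.
\end{equation}
The \emph{state associated with} $\vW$ has $\vr = r$, $\vV = \vW$, $s = \sigma$ if $\tih > h_0$, and it is the vacuum otherwise. We shall see that, for $s \geq \sigma$, the quantity
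\begin{equation} \label{M12}
\cE(U | \vW) = \vr |\vV - \vW|^2 + D, \qquad D = \frac{e-p}{2} - \vr \frac{\tih^2}{2} + \pi(r),
\end{equation}
is non--negative and vanishes exactly at this state. For a field $\vW(t,x)$, put
\[
\bA_{\mu\nu} = \frac12 ( \partial_\mu W_\nu + \partial_\nu W_\mu ), \qquad \Omega_\mu = W^\nu ( \partial_\mu W_\nu - \partial_\nu W_\mu ), \qquad Q = \bA(\vW,\vW) - \pi'(r) \Div \vW.
\]
Where $r > 0$, the identity $\partial_\mu \tih^2 = - 2 W^\nu \partial_\mu W_\nu$ and \eqref{M4} give
\begin{equation} \label{M13}
\Div (r \vW) = - \frac{r Q}{\pi'(r)}, \qquad \partial_\mu ( r W^\mu W_\nu ) + \partial_\nu \pi(r) = W_\nu \Div (r \vW) - r \Omega_\nu.
\end{equation}
So the associated state solves the Euler system there if and only if $Q = 0$ and $\Omega = 0$.

\begin{Theorem}[\bf Weak--strong uniqueness] \label{T2}
Let the fluid be as in Theorem \ref{T1}. Let $\vW$ be locally Lipschitz in $(0,T) \times \RR^d$, with values in a compact set of timelike vectors. Suppose that $\vW$ extends continuously to $t = 0$ outside a closed null set $\Sigma \subset \RR^d$, and that, for some $0 \leq \lambda \in L^1_{\rm loc}[0,T)$,
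\begin{equation} \label{M14}
\bA(\vX,\vX) \geq - \lambda(t) |\vX|^2 \ \mbox{for all}\ \vX \in \RR^{1+d}, \qquad |\Omega| \leq \lambda(t) \sqrt{m}, \qquad |Q| \leq \lambda(t)\, m
\end{equation}
almost everywhere. Then any entropy solution with $s(0,\cdot) \geq \sigma$ satisfies
\begin{equation} \label{M15}
\int_{|x| < R - \tau} \cE(U|\vW)(\tau,\cdot) \dx \leq C \exp \left( C \int_0^\tau \lambda \dt \right) \int_{|x| < R} \cE(U|\vW)(0,\cdot) \dx
\end{equation}
for every $R > 0$ and a.a.\ $\tau \in (0,T)$. The constant depends only on $d$, the equation of state, and the compact set. In particular, if $U$ is the state associated with $\vW$ at $t = 0$, then it is so almost everywhere.
\end{Theorem}

In the fluid region $m = 0$, so the last two conditions in \eqref{M14} are the Euler equations. In the vacuum, they restrict the way $\vW$ is extended.

\begin{Corollary}[\bf Physical vacuum] \label{C1}
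Suppose $h_0 > 0$ and $T < \infty$. Let $\cD$ be a bounded relatively open subset of $[0,T] \times \RR^d$, and let $\Gamma = \overline{\cD} \setminus \cD$. Consider a classical solution in $\cD$ with constant entropy, such that $h\vu$ extends to a timelike $C^2$ field near $\overline{\cD}$ and
\[
h > h_0 \ \mbox{in}\ \cD, \qquad h = h_0, \quad \nabla_x h \neq 0 \ \mbox{on}\ \Gamma.
\]
Extend the solution by vacuum outside $\cD$. Then every entropy solution with the same initial data coincides with it.
\end{Corollary}

Solutions with this boundary behavior were constructed in \cite{DIT} for $p = e^\gamma$. This law can be modified at high densities, where it is not causal, so as to satisfy \eqref{M1}. The uniqueness theorem of \cite{DIT} compares two regular solutions of the free boundary problem, whereas Corollary \ref{C1} allows any entropy solution. For Newtonian results under one--sided Lipschitz conditions or with vacuum, see Feireisl, Ghoshal, and Jana \cite{FGJ} and Ghoshal, Jana, and Wiedemann \cite{GJW}. An extension of the reference velocity into the vacuum was used for viscous fluids by Feireisl and Novotn\'y \cite{FNo}.

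\section{Basic estimates}
\label{e}

\subsection{Domain of dependence}

\begin{Lemma} \label{L1}
Let $\vJ$ be a causal current with $J^0 \in L^\infty_{\rm loc}([0,T); L^1_{\rm loc}(\RR^d))$ and $J^0(0,\cdot) \geq 0$. If $\Div \vJ \leq \lambda(t) J^0$ with $0 \leq \lambda \in L^1_{\rm loc}[0,T)$, then
\[
\int_{|x| < R - \tau} J^0(\tau,\cdot) \dx \leq \exp \left( \int_0^\tau \lambda \dt \right) \int_{|x| < R} J^0(0,\cdot) \dx
\]
for every $R > 0$ and a.a.\ $\tau \in (0,T)$.
\end{Lemma}

\begin{proof}
Let $\omega$ be Lipschitz and non--increasing, with $\omega = 1$ on $(-\infty,R]$ and $\omega = 0$ on $[R + \delta, \infty)$. As $\vJ$ is causal, $J^\mu \partial_\mu [\omega(|x| + t)] \leq 0$. The test functions $\psi(t) \omega(|x| + t)$ show that $Y(t) = \int J^0 \omega(|x| + t) \dx$ satisfies $Y(\tau) \leq Y(0) + \int_0^\tau \lambda Y \dt$ for a.a.\ $\tau$. Apply Gronwall's lemma and let $\delta \to 0$.
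\end{proof}

\subsection{Minimum entropy principle}

Fix $\sigma$, and let $\chi$ be the characteristic function of the set $\{ s \geq \sigma \}$. Approximating $1_{[\sigma,\infty)}$ pointwise and boundedly by admissible functions $Z$, we obtain
\begin{equation} \label{e1}
\Div (\chi \vN) \geq 0.
\end{equation}
In the barotropic case, $\sigma = 0$, $\chi = 1$, and \eqref{e1} is part of \eqref{I3}. For the ideal gas, the causal current $(1 - \chi) \vN$ has non--positive divergence, and Lemma \ref{L1} yields
\begin{equation} \label{e2}
s(0,\cdot) \geq \sigma \ \mbox{a.e.} \quad \Rightarrow \quad s \geq \sigma \ \mbox{a.e.\ in}\ (0,T) \times \RR^d.
\end{equation}

\subsection{Multipliers that are singular at the initial time}

Our multipliers are Lipschitz only for $t > 0$. We first work at positive times, and then reach $t = 0$ by the weak continuity of the conserved quantities and the entropy inequality, as in Feireisl and Neves \cite[Section 5]{FNe}. The energy is only integrable here, so we must also exclude its concentration on $\Sigma$.

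\begin{Lemma} \label{L2}
Let $U$ be an entropy solution, and let $\Sigma \subset \RR^d$ be a closed null set. Let the vector fields $\vM$, $\vP$ and the functions $0 \leq G_1 \leq G_2$ be bounded, locally Lipschitz for $t > 0$, and continuous up to $t = 0$ outside $\Sigma$. Put $G = (1 - \chi) G_1 + \chi G_2$ and
\begin{align}
\vJ &= - \TT \vM - G \vN + \vP, \qquad \mbox{where}\ (\TT \vM)^\mu = \TT^{\mu\nu} M_\nu, \label{e3} \\
F &= - \TT^{\mu\nu} \partial_\mu M_\nu - N^\mu \big( (1-\chi) \partial_\mu G_1 + \chi \partial_\mu G_2 \big) + \Div \vP. \label{e4}
\end{align}
If $F \leq \lambda(t) J^0$ a.e., with $\lambda \in L^1_{\rm loc}[0,T)$, then $\Div \vJ \leq \lambda J^0$ in the sense of \eqref{M8}, where $J^0(0,\cdot)$ is computed from the initial state by \eqref{e3}.
\end{Lemma}

\begin{proof}
Let $\varphi \geq 0$ be a test function. Let $\psi_\delta(t)$ be $0$ for $t \leq \delta$, $1$ for $t \geq 2\delta$, and affine in between. Write $[f]_\delta = \delta^{-1} \int_\delta^{2\delta} \int f \dx \dt$. We test $\Div \TT = 0$ with $\psi_\delta \varphi \vM$, $\Div \vN \geq 0$ with $\psi_\delta \varphi G_1$, and \eqref{e1} with $\psi_\delta \varphi (G_2 - G_1)$. Using $F \leq \lambda J^0$, we get
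\[
\int_0^T \!\! \int_{\RR^d} \psi_\delta \big( J^\mu \partial_\mu \varphi + \lambda J^0 \varphi \big) \dx \dt + [J^0 \varphi]_\delta \geq 0.
\]
It remains to prove
\begin{equation} \label{e5}
\limsup_{\delta \to 0}\, [J^0 \varphi]_\delta \leq \int_{\RR^d} (J^0 \varphi)(0,\cdot) \dx.
\end{equation}

The test functions $(1 - \psi_\delta) \Phi$, with $\Phi$ Lipschitz and compactly supported, give
\[
\lim_{\delta \to 0}\, [\TT^{0\nu} \Phi]_\delta = \int_{\RR^d} (\TT^{0\nu} \Phi)(0,\cdot) \dx, \qquad
\liminf_{\delta \to 0}\, [X^0 \Phi]_\delta \geq \int_{\RR^d} (X^0 \Phi)(0,\cdot) \dx.
\]
In the second relation, $\Phi \geq 0$ and $\vX$ is $\vN$ or $\chi \vN$. By \eqref{M9} and the energy bound, both relations extend to continuous $\Phi$ with compact support.

Let $B$ be a closed ball containing the spatial support of $\varphi$. Take $\zeta \in C_c(\RR^d)$ with $0 \leq \zeta \leq 1$ and $\zeta = 1$ near $\Sigma \cap B$. The products of $(1 - \zeta) \varphi$ with $\vM$, $\vP$, $G_1$, and $G_2 - G_1$ are continuous, so \eqref{e5} holds with $(1 - \zeta) \varphi$ in place of $\varphi$. Since $|J^0| \leq C(1 + \TT^{00})$, the remaining terms satisfy
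\[
\limsup_{\delta \to 0}\, [\, |J^0| \zeta \varphi ]_\delta + \int_{\RR^d} (|J^0| \zeta \varphi)(0,\cdot) \dx \leq C \int_{\RR^d} \zeta \big( 1 + \TT^{00}(0,\cdot) \big) \dx.
\]
The right--hand side can be made arbitrarily small, because $\Sigma \cap B$ is a compact null set.
\end{proof}

\section{Relative energy estimates}
\label{r}

\subsection{Relative energy current}

For an isentrope $s = \sigma$ and a timelike vector $\vW = \tih \tvu$, with $r$ given by \eqref{M11}, we define
\begin{equation} \label{r1}
\vJ_\sigma (U | \vW) = - \TT \vW - \tih^2 \vN + \pi(r) \vW.
\end{equation}
We write $\Pi(\vr | r) = \Pi(\vr) - \Pi(r) - \Pi'(r) (\vr - r)$, and similarly $\pi(\vr|r)$.

\begin{Lemma} \label{L3}
Let $s \geq \sigma$. Then $\vJ_\sigma(U|\vW)$ is causal, and
\begin{equation} \label{r2}
C^{-1} \cE(U|\vW) \leq J_\sigma^0(U|\vW) \leq C \cE(U|\vW)
\end{equation}
uniformly for $\vW$ in compact sets of timelike vectors. Moreover,
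\begin{equation} \label{r3}
D = \left( \frac{e-p}{2} - \Pi(\vr) \right) + \Pi(\vr|r) + \vr m,
\end{equation}
where each of the three terms is non--negative. In particular, $\cE(U|\vW) = 0$ if and only if $U$ is the state associated with $\vW$.
\end{Lemma}

\begin{proof}
Formula \eqref{r3} follows from \eqref{M11} and $\pi(r) = r \Pi'(r) - \Pi(r)$. The signs and the last assertion follow from \eqref{M5} and the strict convexity of $\Pi$.

Write $\vu = \cosh y\, \tvu + \sinh y\, \vb$, with $\langle \vb, \vb \rangle = 1$ and $\langle \vb, \tvu \rangle = 0$. Then
\[
\tih^{-1} \vJ_\sigma = \vr h (h \cosh y - \tih) \vu + (\pi(r) - p) \tvu.
\]
We expand in the null vectors $\tvu \pm \vb$, using $2\vu = \sum_\pm \exp(\pm y) (\tvu \pm \vb)$. Completing the square and using $\vr h^2 = e + p$, we find
\begin{equation} \label{r4}
\vJ_\sigma = \frac{\tih}{2} \sum_\pm \left( \frac{\vr}{2}\, w_\pm^2 + D \right) (\tvu \pm \vb), \qquad w_\pm = h \exp(\pm y) - \tih.
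\end{equation}
The vectors $\tvu \pm \vb$ are causal, so $\vJ_\sigma$ is causal. Their time components lie between $1/(2 \widetilde{u}^0)$ and $2 \widetilde{u}^0$. Finally,
\[
\vV - \vW = \frac12 \sum_\pm w_\pm (\tvu \pm \vb), \qquad w_\pm = - \langle \vV - \vW, \tvu \mp \vb \rangle.
\]
Thus $w_+^2 + w_-^2$ is comparable to $|\vV - \vW|^2$, and \eqref{r2} follows.
\end{proof}

\subsection{Production of relative energy}

Let $\vW$ be a locally Lipschitz timelike field. The current \eqref{r1} has the form \eqref{e3}, with
\[
\vM = \vW, \qquad G_1 = G_2 = \tih^2, \qquad \vP = \pi(r) \vW.
\]
By \eqref{M3} and \eqref{M11}, $\pi(r)$ is a $C^1$ function of $\tih^2/2$ with derivative $r$, also across $\tih = h_0$. The three terms of \eqref{e4} are therefore
\begin{align}
- \TT^{\mu\nu} \partial_\mu W_\nu &= - \vr \bA(\vV,\vV) - p \Div \vW, \label{r5} \\
- N^\mu \partial_\mu \tih^2 &= 2 \vr V^\mu W^\nu \partial_\mu W_\nu = 2 \vr \bA(\vV,\vW) + \vr V^\mu \Omega_\mu, \label{r6} \\
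\Div (\pi(r) \vW) &= \pi(r) \Div \vW - r \bA(\vW,\vW). \label{r7}
\end{align}
We add them, complete the square, and use $W^\mu \Omega_\mu = 0$ and $\bA(\vW,\vW) = \pi'(r) \Div \vW + Q$. This gives the basic identity
\begin{equation} \label{r8}
F = - \vr \bA(\vV - \vW, \vV - \vW) - S \Div \vW + (\vr - r) Q + \vr (V^\mu - W^\mu) \Omega_\mu,
\end{equation}
where $S = p - \pi(r) - \pi'(r)(\vr - r)$. By \eqref{M4}, \eqref{M5}, and \eqref{r3},
\begin{equation} \label{r9}
0 \leq S = \big( p - \pi(\vr) \big) + \pi(\vr|r) \leq C D \qquad \mbox{whenever}\ s \geq \sigma.
\end{equation}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{e2}, $s \geq \sigma$ a.e. Complete $\tvu$ to a $g$--orthonormal basis by vectors $\vb_1, \dots, \vb_d$. Their Euclidean norms are bounded in terms of $\widetilde{u}^0$. Since $\Div \vW = \sum_i \bA(\vb_i,\vb_i) - \bA(\tvu,\tvu)$, hypothesis \eqref{M14} implies
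\[
\left( 1 + \frac{\pi'(r)}{\tih^2} \right) \Div \vW = \sum_{i=1}^d \bA(\vb_i,\vb_i) - \frac{Q}{\tih^2} \geq - C \lambda.
\]
Hence $\Div \vW \geq - C \lambda$. Moreover, $r Q = 0$, because $m = 0$ where $r > 0$. From \eqref{r8}, \eqref{r9}, and Lemma \ref{L3} we obtain
\[
F \leq C \lambda \left( \vr |\vV - \vW|^2 + D + \vr m + \vr |\vV - \vW| \sqrt{m} \right) \leq C \lambda J^0_\sigma (U|\vW).
\]
Lemmas \ref{L2} and \ref{L1}, together with \eqref{r2}, give \eqref{M15}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Denote the extended classical solution by $\widehat{h}$, $\widehat{\vu}$. Each point of $\Gamma$ has a neighborhood in which the set $\{ \widehat{h} > h_0 \}$ is connected. This set meets $\cD$ and misses $\Gamma$, so it coincides with $\cD$ there. Since $\nabla_x \widehat{h} \neq 0$ on $\Gamma$, we have $h_0 - \widehat{h} \geq C^{-1} {\rm dist}(\cdot, \Gamma)$ outside $\cD$ in a small neighborhood of $\overline{\cD}$.

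Take a smooth cut--off $0 \leq \zeta \leq 1$ with compact support in this neighborhood and equal to $1$ near $\overline{\cD}$. Put $\tih = \zeta \widehat{h} + (1 - \zeta) h_0/2$. Let $\tvu$ be the unit timelike vector with spatial components $\zeta \widehat{u}^i$, and set $\vW = \tih \tvu$. This field is $C^2$, and it is constant outside a compact set. Its associated state is the given solution, and
\[
m \geq C^{-1} \min \{ 1, {\rm dist}(\cdot,\Gamma) \} \quad \mbox{outside}\ \cD.
\]

In $\cD$, \eqref{M13} gives $\Omega = 0$ and $\bA(\vW,\vW) = \pi'(r) \Div \vW$. As $\pi'(0) = 0$, the bounded Lipschitz functions $\Omega$ and $\bA(\vW,\vW)$ vanish on $\Gamma$. Outside $\cD$ we have $Q = \bA(\vW,\vW)$, and therefore $|Q| + |\Omega| \leq C m$. Thus \eqref{M14} holds with a constant $\lambda$, and Theorem \ref{T2} applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{P}

A tilde now marks the quantities of the standard solution, and $\vW = \tih \tvu$ wherever $\tip > 0$.

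\subsection{Structure of the rarefaction waves}

\begin{Lemma} \label{L4}
Along each wave \eqref{M7}, $\pm \D \eta / \D p > 0$. With $\vk = (\sinh \eta, \cosh \eta, 0)$, we have
\begin{equation} \label{P1}
\frac{\D \vW}{\D \eta} = b\, \vk, \quad 0 < b \leq H \cosh \alpha, \qquad \partial_\mu W_\nu = \kappa\, k_\mu k_\nu, \quad \kappa = \frac{b}{\sqrt{t^2 - x_1^2}}.
\end{equation}
Consequently, $\bA \geq 0$, $\Div \vW > 0$, $\Omega = 0$, and $Q = 0$ in the wave. Moreover,
\begin{equation} \label{P2}
r |\vW|^2 + r |\vW| + \tip\, |\vW| \to 0 \quad \mbox{as}\ \tip \to 0.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{M3}, $\D p / (\vr H^2) = \D \log H$, so $\D y_\pm = \pm \coth \alpha \, \D \log H$. Since $\pi'$ increases with $p$, \eqref{M6} gives $\D \alpha / \D \log H \geq - \tanh \alpha$. Hence
\[
\pm \frac{\D \eta}{\D \log H} \geq \coth \alpha - \tanh \alpha = \frac{1}{\sinh \alpha \cosh \alpha} > 0.
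\]
Differentiating \eqref{M7}, we find
\[
\frac{\D \vW}{\D H} = (\cosh y_\pm, \sinh y_\pm, 0) \pm \coth \alpha\, (\sinh y_\pm, \cosh y_\pm, 0) = \pm \frac{\vk}{\sinh \alpha}.
\]
This proves the first part of \eqref{P1}. The second follows from $\partial_\mu \eta = k_\mu / \sqrt{t^2 - x_1^2}$. In particular, $\Omega = 0$ and $\Div \vW = \kappa$. Since $\langle \vk, \vW \rangle^2 = H^2 \sinh^2 \alpha = \pi'(r)$, we also have $Q = 0$.

Next, $H \geq \tih$ and \eqref{M4} give $\tanh \alpha \leq c \leq c_0$. Moreover, $\D \log r / \D \log H = H^2 / \pi'(r) = \coth^2 \alpha - 1$. Therefore
\[
\frac{\D (\log H + f_j)}{\D \log r} = - \frac{1}{1 + \coth \alpha} \geq - \beta, \qquad \beta = \frac{c_0}{1 + c_0} < \frac12.
\]
Thus $|\vW| \leq C H \exp (f_j) \leq C r^{-\beta}$ in the wave. As $\tip = \pi(r) \leq C r$ there, \eqref{P2} follows.
\end{proof}

The lemma confirms that $\tiU$ is an entropy solution. By \eqref{M13}, the equations hold in the waves. The fields $\widetilde{\TT}$ and $\widetilde{\vN}$ are bounded, and they attain the initial data. For $t > 0$, they are continuous except at the contact, as \eqref{P2} covers the vacuum boundaries. At the contact, $\langle \vk, \tvu \rangle = 0$ and $\widetilde{\TT} \vk = p_m \vk$ on both sides.

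\begin{Remark} \label{Rsign}
For a barotropic fluid, the usual relative entropy current of the entropy $-\vN$ is $\tih^{-2} \vJ_0(U|\vW)$. Its production is $- (\TT - \widetilde{\TT})^{\mu\nu} \partial_\mu (\tih^{-2} W_\nu)$. Let $d \geq 2$, $e = \widetilde{e}$, and $\vu = \cosh y\, \tvu + \sinh y\, \vb$, where $\vb$ is a unit vector orthogonal to $\tvu$ and $\vk$. By \eqref{P1}, the production equals
\[
\kappa\, \tih^{-2} (e+p) \langle \vk, \tvu \rangle^2 \sinh^2 y.
\]
This is positive for $y \neq 0$, and it is of order $1/t$. The factor $\tih^2$ restores the sign.
\end{Remark}

\subsection{Choice of the multipliers}

Consider data of type (I) or (II). After a reflection, we may assume $s_L \leq s_R$, so that $h_L(p) \leq h_R(p)$. Let $U$ be an entropy solution with $s(0,\cdot) \geq s_L$. By \eqref{e2}, $s \geq s_L$ a.e. Let $\chi$ be the characteristic function of $\{ s \geq s_R \}$.

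By the left and right regions we mean the two sides of the contact in case (I), and the two sides of the vacuum in case (II). Put $\theta = h_L(p_m)/h_R(p_m)$ in case (I), and $\theta = 1$ in case (II). We define $\vP = \tip\, \vM$ and
\begin{equation} \label{P3}
\begin{array}{llll}
\mbox{left region:} & \vM = \vW, & G_1 = \tih^2, & G_2 = \max \big\{ \tih^2,\ h_L(p_m) h_R(p_m) \big\}, \\[4pt]
\mbox{right region:} & \vM = \theta \vW, & G_1 = h_L(p_m)^2, & G_2 = \theta \tih^2.
\end{array}
\end{equation}
As $\tip \geq p_m$, we have $0 \leq G_1 \leq G_2$. In case (I), the multipliers are continuous at the contact, where both lines of \eqref{P3} give
\[
\vM = h_L(p_m) \tvu, \qquad G_1 = h_L(p_m)^2, \qquad G_2 = h_L(p_m) h_R(p_m).
\]

In case (II), the functions $y_\pm$ are bounded. Since $f_j \geq \log (H_j/H)$, the limit $H_0 = \sqrt{h_0^2 + |\ell_L|^2}$ of $H$ is positive, and so $\alpha \to 0$ as $p \to 0$. The vacuum therefore occupies the wedge $y_-(0+) \leq \eta \leq y_+(0+)$. There we set
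\begin{equation} \label{P4}
\vM = (H_0 \cosh \eta, H_0 \sinh \eta, \ell_L), \qquad G_1 = G_2 = h_0^2, \qquad \vP = 0,
\end{equation}
which matches \eqref{P3} continuously.

In both cases, \eqref{P1} shows that the multipliers are Lipschitz functions of $\eta$. They are constant on each side of the wave pattern. Hence they are admissible in Lemma \ref{L2}, with $\Sigma = \{ x_1 = 0 \}$. Let $\vJ$ and $F$ be given by \eqref{e3} and \eqref{e4}.

\subsection{Coercivity}

Where $\tip > 0$, write $\vM = a \tvu$. Then $a = h_L(\tip)$ on the left and $a = \theta h_R(\tip)$ on the right, so $a \geq h_L(p_m)$ in both regions. It follows from \eqref{P3} that
\[
G_1 \leq a\, h_L(\tip), \qquad G_2 \leq a\, h_R(\tip).
\]
At a given point, choose $j = L$ if $\chi = 0$, and $j = R$ if $\chi = 1$. Then $s \geq s_j$, $G \leq a h_j(\tip)$, and
\begin{equation} \label{P5}
\vJ = \frac{a}{h_j(\tip)}\, \vJ_{s_j} \big( U \big| h_j(\tip) \tvu \big) + \big( a\, h_j(\tip) - G \big) \vN.
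\end{equation}
By Lemma \ref{L3}, $\vJ$ is causal, and
\begin{equation} \label{P6}
J^0 = 0,\ \tip > 0 \quad \Rightarrow \quad p = \tip, \ \vu = \tvu.
\end{equation}
Conversely, $\vJ = 0$ wherever $U = \tiU$.

In the vacuum wedge, $\vJ = \vJ_{s_L}(U|\vM)$ if $h_0 > 0$. If $h_0 = 0$, then $\vJ = - \TT \vM$ is the limit of $\vJ_{s_L}(U|\vM')$ as timelike vectors $\vM'$ tend to $\vM$. So $\vJ$ is causal there as well.

In case (I), the vectors $h_j(\tip) \tvu$ stay in a compact set of timelike vectors, and the associated densities $r$ are bounded below. If $J^0$ is sufficiently small, then \eqref{P5}, \eqref{r2}, and \eqref{r3} give
\[
|\vr - r|^2 + |\vV - h_j(\tip) \tvu|^2 \leq C J^0.
\]
Near such states, $p$ and $\vu$ are smooth functions of $(\vr, \vV)$. Hence, for all states with $s \geq s_L$,
\begin{equation} \label{P7}
\min \left\{ 1, |p - \tip|^2 + |\vu - \tvu|^2 \right\} \leq C J^0 \qquad \mbox{in case (I)}.
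\end{equation}

\subsection{Sign of the production}

We claim that $F \leq 0$ a.e. In the constant non--vacuum states of $\tiU$, $F = 0$. In the vacuum wedge, \eqref{P4} gives
\[
F = - \frac{H_0}{\sqrt{t^2 - x_1^2}} \left( \vr \langle \vk, \vV \rangle^2 + p \right) \leq 0.
\]

Now consider a wave with entropy $\sigma \in \{ s_L, s_R \}$. There $\vM = \theta' \vW$, with a constant $\theta' \in \{ 1, \theta \}$. Let $G_i$ be the multiplier selected by $\chi$ at the given point. At a.a.\ points, one of the following holds:
\[
\mbox{(a)} \quad \partial_\mu G_i = \theta' \partial_\mu \tih^2 \ \mbox{and}\ s \geq \sigma; \qquad \qquad \mbox{(b)} \quad \partial_\mu G_i = 0.
\]
Indeed, in the left wave we always have $s \geq s_L$, and the gradient of $G_2$ is either that of $\tih^2$ or zero. In the right wave, (a) holds where $\chi = 1$, and (b) holds where $\chi = 0$.

In case (a), identity \eqref{r8}, inequality \eqref{r9}, and Lemma \ref{L4} give
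\[
F = - \theta' \kappa \left( \vr \langle \vk, \vV - \vW \rangle^2 + S \right) \leq 0.
\]
In case (b), only the terms \eqref{r5} and \eqref{r7} are present, and
\[
F = - \theta' \kappa \left( \vr \langle \vk, \vV \rangle^2 + p + r \pi'(r) - \pi(r) \right) \leq 0,
\]
since $\pi$ is convex and $\pi(0) = 0$. This proves the claim.

Lemmas \ref{L2} and \ref{L1}, with $\lambda = 0$, now yield
\begin{equation} \label{P8}
\int_{|x| < R - \tau} J^0(\tau,\cdot) \dx \leq \int_{|x| < R} J^0(0,\cdot) \dx
\end{equation}
for every $R > 0$ and a.a.\ $\tau \in (0,T)$.

\subsection{Conclusion}

\emph{Stability.} For the data in the second part of Theorem \ref{T1}, $J^0(0,\cdot)$ vanishes outside $E$ and is at most $C(1 + \TT^{00}(0,\cdot))$ on $E$. Letting $R \to \infty$ in \eqref{P8} and using \eqref{P7}, we get \eqref{M10}.

From now on, $U$ has the initial data \eqref{I4}. We first show
\begin{equation} \label{P9}
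U = \tiU \quad \mbox{a.e.\ in}\ \{ \tip > 0 \}.
\end{equation}

\emph{Types (I) and (II).} By \eqref{P8} and \eqref{P6}, $p = \tip$ and $\vu = \tvu$ a.e.\ in $\{ \tip > 0 \}$. This is \eqref{P9} for a barotropic fluid. For the ideal gas, we still have to identify $n$.

Take a point with $t > 0$ and $\tip > 0$ that is not on the contact, and follow the integral curve of $\tvu$ backward in time. In an intermediate state, the curve is parallel to the contact, so it reaches the adjacent wave at a positive time. In a wave, it satisfies
\[
\frac{\D \eta}{\D \log \sqrt{t^2 - x_1^2}} = \tanh (y_\pm - \eta) = \mp \tanh \alpha.
\]
Thus the pressure increases backward along the curve, $\alpha$ stays bounded below, and the curve crosses the wave at a positive time. It then continues as a straight line and reaches $t = 0$ at a point with $x_1 \neq 0$.

Let $\psi$ be smooth, with compact support in the part of $\{ \tip > 0,\ 0 < t < T \}$ off the contact. The backward curves from its support fill a compact set that avoids the contact, the vacuum, and $\{ t = x_1 = 0 \}$. Near this set, $\tvu$ is Lipschitz. Integrating along the curves, we obtain a compactly supported Lipschitz solution $\varphi$ of $\widetilde{u}^\mu \partial_\mu \varphi = \psi$, with support in this set. Testing $\Div (\vN - \widetilde{\vN}) = 0$ with $\varphi$ gives $\iint (n - \widetilde{n}) \psi \dx \dt = 0$. This proves \eqref{P9}.

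\emph{Type (III).} Here $\vW$ may be unbounded, as happens for $p = c^2 e$ and $\ell_L = 0$, so we truncate the wave. After a reflection, $U_R$ is the vacuum. For $0 < q < p_L$, let $U_q$ be the state of the left wave at the pressure $q$, and let $\vV_q$ be its vector $h\vu$. The data $(U_L, U_q)$ are of type (I), with $p_m = q$ and equal entropies. Their standard solution agrees with $\tiU$ on $\{ \tip > q \}$.

We apply \eqref{P8} to $U$ and this standard solution. The initial density $J^0(0,\cdot)$ is $0$ for $x_1 < 0$, and it is $q V_q^0$ for $x_1 > 0$. Therefore
\[
\int_{\{ |x| < R - \tau,\ \tip(\tau,x) > q \}} J^0_{s_L}(U|\vW)(\tau,\cdot) \dx \leq C R^d\, q V^0_q
\]
for a.a.\ $\tau$. By \eqref{P2}, the right--hand side tends to zero as $q \to 0$. Monotone convergence and Lemma \ref{L3} give \eqref{P9}.

\emph{The vacuum region.} Consider the current $X^\mu = \TT^{\mu 0} - \widetilde{\TT}^{\mu 0}$. It is divergence--free, with zero initial density. By \eqref{P9}, it vanishes where $\tip > 0$, and it equals $\TT^{\mu 0}$ elsewhere. Hence it is causal by \eqref{M9}. Lemma \ref{L1} gives $X^0 = 0$ a.e., so $U$ is the vacuum a.e.\ in $\{ \tip = 0 \}$. Thus $U = \tiU$ almost everywhere, and the proof of Theorem \ref{T1} is complete. \qed

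\end{document}
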